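\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}

\title{Closed range embeddings of model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the embedding of a model space $K^2_\theta$ into $L^2(\mu)$ is bounded and has closed range, for an arbitrary inner function $\theta$ and an arbitrary measure $\mu$ on the unit disk. This gives criteria for Riesz sequences, Riesz bases and frames of reproducing kernels with no restriction on the position of the points in the disk. Direct and reverse Carleson inequalities are both characterized with their exact constants. For $1<p<\infty$, we show that an embedding of $K^p_\theta$ into $L^q(\mu)$ can have closed range only if $p=q$, finite dimensional cases aside, and that the exponents for which the range is closed may form any open subset of $(1,\infty)$.
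\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\D$ for the open unit disk, $\T$ for the unit circle, $m$ for normalized Lebesgue measure on $\T$, and $\|\cdot\|_p$ for the norm of $L^p=L^p(\T,m)$. The Hardy spaces are denoted by $H^p$, the Smirnov class by $N^+$, and the closed unit ball of $H^\infty$ by $\cS$. Further, $P_z$ is the Poisson kernel at $z\in\D$, and $P\phi$ is the Poisson integral of $\phi\in L^1$. Standard facts about these objects, and about interpolating sequences (for $H^\infty$), are taken from \cite{G}. Unless it is called complex, a measure is a positive Borel measure on $\D$. For a measure $\rho$, let $\|\rho\|_C$ be the least constant such that
$$\int|F|^2\,d\rho\le\|\rho\|_C\,\|F\|_2^2,\qquad F\in H^2.$$
Thus $\rho$ is a {\it Carleson measure} when $\|\rho\|_C<\infty$.

Throughout, $\theta$ is an inner function other than a finite Blaschke product. For $f\in H^p$ put $\wt f(\zeta):=\ov\zeta\theta(\zeta)\ov{f(\zeta)}$, $\zeta\in\T$. The {\it model space} $K^p_\theta$ consists of those $f\in H^p$ for which $\wt f\in H^p$. Evaluation at $z\in\D$ is represented on it by the kernel
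$$k_z(\zeta):=\frac{1-\ov{\theta(z)}\theta(\zeta)}{1-\ov z\zeta}.$$
If $K^p_\theta\subset L^q(\mu)$, then the inclusion map
\begin{equation}\label{eq:emb}
j_{p,q}(\mu):K^p_\theta\hookrightarrow L^q(\mu)
\end{equation}
is bounded, and $\mu$ is finite because $|k_0|\ge1-|\theta(0)|$. We abbreviate $j_{p,p}$ to $j_p$, and we call $\mu$ a {\it sampling measure} for $K^p_\theta$ if $\|f\|_{L^p(\mu)}\asymp\|f\|_p$ on that space.

Dyakonov \cite{D} described the embeddings of Hardy and Bergman spaces that have closed range. He proposed the same problem for model spaces: {\it When is the range of \eqref{eq:emb} closed?} He expected the answer to resemble the one for Bergman spaces, where a closed range means either sampling or interpolation. This is confirmed by our first result, in which $p'=p/(p-1)$.

\begin{thm}\label{thm:dich}
Let $1<p<\infty$ and $0<q<\infty$. Suppose that $\mu$ has infinite support and $K^p_\theta\subset L^q(\mu)$. The following are equivalent:
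\par{\rm(i)} $j_{p,q}(\mu)$ has closed range;
\par{\rm(ii)} $p=q$, and either $\mu$ is a sampling measure for $K^p_\theta$, or $j_p(\mu)$ is onto and $\mu=\sum_na_n\delta_{z_n}$, where $\{z_n\}$ is an interpolating sequence and $a_n\asymp\|k_{z_n}\|_{p'}^{-p}$.
\end{thm}

In Bergman spaces such a dichotomy settles the problem, since both alternatives have been characterized. In model spaces the main work remains, even for $p=2$. Let us recall what is known there.

The boundedness problem goes back to Cohn \cite{Co}. Testing on reproducing kernels does not solve it \cite{NV}; a solution through two-weight estimates for the Cauchy transform is given in \cite{LSSUW}. As for interpolation, let $B$ be the Blaschke product with zeros $z_n$, and assume that
\begin{equation}\label{eq:hnp}
\sup_n|\theta(z_n)|<1.
\end{equation}
Hru\v s\v c\"ev, Nikolski and Pavlov \cite{HNP} proved that the normalized kernels at the points $z_n$ then form a Riesz sequence if and only if $\{z_n\}$ is interpolating and $\operatorname{dist}(\theta,BH^\infty)<1$. Their reduction to a Toeplitz operator depends on \eqref{eq:hnp}. When the embedding is bijective, its inverse is explicit and can be treated as a second two-weight problem (see \cite{BMS}), but Riesz sequences and frames offer no such inverse.

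Sampling has mostly been studied on the boundary. Volberg \cite{V} dealt with bounded weights on $\T$, Aleksandrov \cite{A} with isometric embeddings, and Ortega-Cerd\`a and Seip \cite{OS} with real sampling sequences for the Paley--Wiener space; see also \cite{Ba}. Sufficient conditions for the reverse Carleson inequality appear in \cite{BFGHR}, and testing on kernels again fails \cite{HMNO}. We know of no earlier criterion for either alternative that covers all inner functions and all measures on $\D$.

Our solution uses two notions. The first is a mean hyperbolic distance. For a measurable function $\varphi:\T\to\ov\D$ and $z\in\D$, set
$$D_\varphi(z):=\int_\T\log\frac{|1-\ov{\theta(z)}\varphi(\zeta)|^2}{(1-|\theta(z)|^2)(1-|\varphi(\zeta)|^2)}\,P_z(\zeta)\,dm(\zeta)\in[0,\infty].$$
If $\varrho$ is the pseudohyperbolic distance between $\varphi(\zeta)$ and $\theta(z)$, the logarithm equals $-\log(1-\varrho^2)$. It therefore differs from the hyperbolic distance $\log\frac{1+\varrho}{1-\varrho}$ by at most $\log4$.

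The second notion is an order relation on real functions in $L^1$. We write $\phi\succeq\psi$ if there is $u\in N^+$ such that
$$P\phi+\re(\theta u)\ge P\psi\quad\text{everywhere on }\D.$$
It will be applied to the functions
$$\Sigma(\nu)(\zeta):=\re\Big(\ov\zeta\theta(\zeta)\int_\D P_z(\zeta)\,d\nu(z)\Big),\qquad\zeta\in\T,$$
where $\nu$ is a finite complex measure on $\D$. Here is the main result.

\begin{thm}\label{thm:main}
Let $\mu$ be a measure with infinite support. The following are equivalent:
\par{\rm(i)} $K^2_\theta\subset L^2(\mu)$ and the embedding has closed range;
\par{\rm(ii)} $(1-|\theta|^2)e^{D_{\ov s}}\mu$ is a Carleson measure for some $s\in\cS$, and at least one of these two conditions holds:
\begin{itemize}
\item[(a)] $\Sigma(g\mu)\succeq1$ for some $g\in L^\infty(\mu)$;
\item[(b)] $\mu=\sum_na_n\delta_{z_n}$, where $\{z_n\}$ is an interpolating sequence and $a_n\asymp(1-|z_n|)/(1-|\theta(z_n)|)$, and there is $b\in\cS$ with
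\begin{equation}\label{eq:b}
b(z_n)=\theta(z_n)\ \text{ for all }n,\qquad\sup_nD_b(z_n)<\infty.
\end{equation}
\end{itemize}
For a bounded embedding, {\rm(a)} holds if and only if $\mu$ is a sampling measure, and {\rm(b)} holds if and only if the embedding is onto.
\end{thm}

Like the criteria of \cite{HNP} and \cite{OS}, these are of Helson--Szeg\H o type: they ask for auxiliary functions satisfying explicit inequalities. Under \eqref{eq:hnp}, any $b\in\theta+BH^\infty$ with $\|b\|_\infty<1$ satisfies \eqref{eq:b}. Condition (a) is a weak form of the requirement that $\re(\theta\Phi)\ge1$ on $\T$ for some $\Phi$ with $|\ov\partial\Phi|\le C\mu$. For example, if $\mu=\sum_n(1-|z_n|)\delta_{z_n}$ with $\{z_n\}$ interpolating, and $\|B-\theta h\|_\infty<1$ for some $h\in H^\infty$, then a constant multiple of $h/B$ serves as $\Phi$.

The next three theorems treat the individual inequalities, and none of them assumes in advance that the embedding is bounded.

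\begin{thm}\label{thm:upper}
For every measure $\mu$,
$$\sup\Big\{\int|f|^2d\mu:\,f\in K^2_\theta,\ \|f\|_2=1\Big\}=\min_{s\in\cS}\big\|(1-|\theta|^2)e^{D_{\ov s}}\mu\big\|_C,$$
the value $\infty$ being allowed.
\end{thm}

\begin{thm}\label{thm:interp}
Let $\{z_n\}$ be a sequence of distinct points in $\D$. The following are equivalent:
\par{\rm(i)} whenever $\sum_n|c_n|^2\|k_{z_n}\|_2^{-2}<\infty$, there is $f\in K^2_\theta$ with $f(z_n)=c_n$ for all $n$;
\par{\rm(ii)} $\{z_n\}$ is an interpolating sequence and \eqref{eq:b} holds for some $b\in\cS$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $\mu$ be a finite measure. The following are equivalent:
\par{\rm(i)} $\|f\|_2\le\|f\|_{L^2(\mu)}$ for all $f\in K^\infty_\theta$;
\par{\rm(ii)} there are $G\in H^2$ and $\eta\in L^2(\mu)$ such that
$$\big\||\eta|^2\mu\big\|_C\le1\qquad\text{and}\qquad2\Sigma(\eta G\mu)\succeq1+|G|^2.$$
\end{thm}

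We spell out what this means for reproducing kernels. Given an infinite sequence $\cZ=\{z_n\}$ of distinct points in $\D$, put
$$\kappa_n:=k_{z_n}/\|k_{z_n}\|_2,\qquad\mu_\cZ:=\sum_n\|k_{z_n}\|_2^{-2}\delta_{z_n}.$$

\begin{cor}\label{cor:kernels}
In the space $K^2_\theta$, the system $\{\kappa_n\}$ is
\par{\rm(1)} a Bessel sequence if and only if $\sum_n(1-|z_n|)\delta_{z_n}$ is a Carleson measure and
\begin{equation}\label{eq:s}
\sup_nD_{\ov s}(z_n)<\infty\quad\text{for some }s\in\cS;
\end{equation}
\par{\rm(2)} a frame if and only if it is a Bessel sequence and $\Sigma(g\mu_\cZ)\succeq1$ for some bounded $g$;
\par{\rm(3)} a Riesz sequence if and only if $\cZ$ is interpolating, \eqref{eq:s} holds, and \eqref{eq:b} holds for some $b\in\cS$;
\par{\rm(4)} a Riesz basis if and only if it is a Riesz sequence and no function in $\cS\setminus\{\theta\}$ agrees with $\theta$ on a subset of $\D$ that properly contains $\cZ$.
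\end{cor}

In (3), the values $\theta(z_n)$ have to be followed, within bounded mean hyperbolic distance, by an analytic function and by an antianalytic one. The first gives the lower Riesz bound and the second the upper one. In particular, if the points $\theta(z_n)$ stay at bounded hyperbolic distance from the diameter $(-1,1)$, then we may take $s=b$, and the lower Riesz bound alone implies the upper one.

We do not have an analogue of Theorem \ref{thm:main} for $p\ne2$. We can, however, say exactly how the closed range property of a Carleson measure may depend on $p$. Let $\mathcal C_\theta(\mu)$ be the set of $p\in(1,\infty)$ for which $j_p(\mu)$ has closed range. It is shown in \cite{D} that the corresponding set is empty or everything for Hardy spaces, and may omit a single point for Bergman spaces.

\begin{prop}\label{prop:open}
A set $U\subset(1,\infty)$ equals $\mathcal C_\theta(\mu)$ for some inner function $\theta$ and some Carleson measure $\mu$ if and only if $U$ is open.
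\end{prop}

Several of our tools have earlier sources. The use of row and column Pick problems to study interpolating sequences is due to Marshall and Sundberg and to Agler and McCarthy; see \cite[Chapter 9]{AM}. The multipliers in the easy half of Theorem \ref{thm:upper} are those of Sarason \cite{S2} and Aleksandrov \cite{A}, and for measures on $\T$ criteria of this kind originate with Cotlar and Sadosky \cite{CS}. Theorem \ref{thm:lower} rests on Dyakonov's description \cite{D90} of the moduli of functions in model spaces, which we use to make the sampling problem convex even for measures inside the disk. A phenomenon similar to Proposition \ref{prop:open} is known for Wiener--Hopf factorization; see \cite{LS}.

Section 2 contains four lemmas. Theorem \ref{thm:dich} is proved in Section 3, the results for $p=2$ in Sections 4 and 5, and Proposition \ref{prop:open} in Section 6.

\section{Preliminaries}

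The first lemma is the tangential Nevanlinna--Pick theorem; see \cite[Chapter 18]{BGR}.

\begin{lem}\label{lem:pick}
Let $z_1,\dots,z_N$ be distinct points in $\D$, and let $x_j\in\C^k$, $y_j\in\C^l$ be row vectors. There is a holomorphic $k\times l$ matrix function $\Phi$ on $\D$ with $\|\Phi\|\le1$ and $x_j\Phi(z_j)=y_j$ for all $j$ if and only if
$$\bigg[\frac{x_ix_j^*-y_iy_j^*}{1-z_i\ov z_j}\bigg]_{i,j=1}^N\ge0.$$
\end{lem}

For $s\in\cS$, let $A_s$ be the outer function with $|A_s|^2=1-|s|^2$ on $\T$ if $\log(1-|s|^2)\in L^1$, and let $A_s=0$ otherwise.

\begin{lem}\label{lem:mate}
Let $s,b\in\cS$ and $z\in\D$. Then
\begin{align}
(1-|\theta(z)|^2)\,e^{D_{\ov s}(z)}&=|1-\theta(z)s(z)|^2/|A_s(z)|^2,\label{eq:Ds}\\
(1-|\theta(z)|^2)\,e^{-D_b(z)}&=|A_b(z)|^2\qquad\text{if }b(z)=\theta(z).\label{eq:Db}
\end{align}
If $A\in H^\infty$ and $|A|^2+|s|^2\le1$ a.e. on $\T$, then $|A|\le|A_s|$ on $\D$.
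\end{lem}

\begin{proof}
For fixed $z$, the functions $1-\theta(z)s$ and $1-\ov{\theta(z)}b$ are outer, so the Poisson integrals in the definition of $D$ can be evaluated. This gives both formulas. The last assertion is the maximal property of outer functions.
\end{proof}

Next, put $F_w:=\ov\zeta\theta w$ for $w\in L^\infty$, and consider the convex cone
$$\cP:=\{w\in L^\infty:\,w\ge0,\ F_w\in H^\infty\}.$$
A nonnegative $w\in L^\infty$ lies in $\cP$ exactly when $\int w\theta h\,dm=0$ for all $h\in H^\infty$. By Fubini's theorem,
\begin{equation}\label{eq:sweep}
\int_\T w\,\Sigma(\nu)\,dm=\re\int_\D F_w\,d\nu,\qquad w\in\cP.
\end{equation}
The following lemma is essentially in \cite{D90}.

\begin{lem}\label{lem:FR}
If $f\in K^\infty_\theta$, then $w=|f|^2$ is in $\cP$ and $F_w=f\wt f$. Conversely, let $w\in\cP\setminus\{0\}$, and write $F_w=IO^2$ with $I$ inner and $O$ outer. Then $f=IO$ belongs to $K^\infty_\theta$, and $|f|^2=w$ on $\T$.
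\end{lem}

\begin{proof}
The first statement is immediate. In the second, $|f|^2=|F_w|=w$ on $\T$. Hence $f\wt f=F_w=IO^2$, so that $\wt f=O\in H^\infty$.
\end{proof}

In particular, $\cP$ contains the function $w_0:=|k_0|^2$, which is bounded away from zero. Our last lemma is a Carath\'eodory version of Sarason's interpolation theorem \cite{S1}; see also \cite{A,BBK}. We include a proof, since we need it for arbitrary $L^1$ data.

\begin{lem}\label{lem:order}
For real $\phi,\psi\in L^1$, one has $\phi\succeq\psi$ if and only if $\int w\phi\,dm\ge\int w\psi\,dm$ for all $w\in\cP$.
\end{lem}

\begin{proof}
We may take $\psi=0$. Suppose that $P\phi+\re(\theta u)\ge0$ with $u\in N^+$. Write $\phi=\phi^+-\phi^-$, let $H_1$ be the Herglotz integral of $\phi^+$, and put $H_2=H_1+\theta u$. Then $\re H_2\ge P\phi^-\ge0$. For $\eps>0$, the functions $U_j=H_j/(1+\eps H_j)$ are bounded and have nonnegative real part, and $U_2-U_1\in\theta N^+\cap L^\infty=\theta H^\infty$. Therefore
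$$\int w\re U_1\,dm=\int w\re U_2\,dm,\qquad w\in\cP.$$
As $\eps\to0$, we have $\re U_1\to\phi^+$ a.e. and $\int\re U_1\,dm=\re U_1(0)\to\int\phi^+dm$, so the convergence holds in $L^1$. Fatou's lemma, applied on the right, now gives $\int w\phi^+dm\ge\int w\phi^-dm$.

Conversely, assume that $\int w\phi\,dm\ge0$ for all $w\in\cP$. The convex cone $\{v-\re(\theta u):\,0\le v\in L^1,\ u\in H^\infty\}$ has $\cP$ as its dual cone. By the Hahn--Banach theorem, there are $v_n\ge0$ and $u_n\in H^\infty$ with
$$\|\phi+\re(\theta u_n)-v_n\|_1\to0.$$
Integration against $w_0$ shows that the $v_n$ are bounded in $L^1$, and hence so are the functions $\re(\theta u_n)$. By Kolmogorov's theorem, $\theta u_n-ic_n$ is bounded in $H^{1/2}$ for suitable real $c_n$. The numbers $c_n$ are bounded. Otherwise a subsequence of $\theta u_n/c_n$ would tend to $i$ in $H^{1/2}$, whereas $\theta H^{1/2}$ is closed and contains no nonzero constant. So a subsequence of $\{u_n\}$ converges locally uniformly to some $u\in H^{1/2}$, and along it $P\phi+\re(\theta u)=\lim Pv_n\ge0$.
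\end{proof}

\section{Proof of Theorem \ref{thm:dich}}

It is clear that (ii) implies (i). For the converse we use the Brezis--Lieb lemma \cite{BL}: if $0<r<\infty$ and a bounded sequence $\{f_n\}$ in an $L^r$-space tends to $0$ a.e., then $\|f+f_n\|^r-\|f_n\|^r\to\|f\|^r$ for each $f$ in that space. If also $\|f_n\|\asymp1$, it follows that
\begin{equation}\label{eq:BL}
\|f_{n_1}+\dots+f_{n_N}\|\asymp N^{1/r},\qquad N\ge1,
\end{equation}
for every sufficiently rapidly increasing sequence of indices. Now assume (i).

\smallskip{\it Case 1: the embedding is injective.} By the open mapping theorem, which is valid for $q<1$ too, we have $\|f\|_{L^q(\mu)}\asymp\|f\|_p$ on $K^p_\theta$. Since $\theta$ is not a finite Blaschke product, there are points $\lambda_n\in\D$ tending to some $\zeta_0\in\T$ with $|\theta(\lambda_n)|\le1/2$. Then $|k_{\lambda_n}(z)|\asymp|1-\ov\lambda_nz|^{-1}$. Hence $\|k_{\lambda_n}\|_p\to\infty$, and $f_n=k_{\lambda_n}/\|k_{\lambda_n}\|_p$ tends to $0$ everywhere on $\D$ and a.e. on $\T$. Applying \eqref{eq:BL} both in $L^p$ and in $L^q(\mu)$, we get $N^{1/p}\asymp N^{1/q}$. Thus $p=q$ and $\mu$ is a sampling measure.

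\smallskip{\it Case 2: some nonzero $f\in K^p_\theta$ vanishes $\mu$-a.e.} Then $\mu=\sum_na_n\delta_{z_n}$, where $a_n>0$ and $\{z_n\}$ is a Blaschke sequence. A function in $K^p_\theta$ stays in that space when divided by any of its inner divisors. Removing from $f$ its zero at $z_n$, we obtain an element of $K^p_\theta$ that vanishes at every point of the sequence except $z_n$. So the range is dense, and the embedding is onto.

Put $\ell_n(f)=a_n^{1/q}f(z_n)$. The map $f\mapsto\{\ell_n(f)\}$ is a bounded open map of $K^p_\theta$ onto $\ell^q$. Therefore a sum of $N$ distinct functionals $\ell_n$ has norm comparable to $N^\gamma$, where $\gamma=\max(0,1-1/q)$. By M. Riesz's theorem, the dual of $K^p_\theta$ is isomorphic to $K^{p'}_\theta$, and $\ell_n$ corresponds to $h_n=a_n^{1/q}k_{z_n}$. In particular, $\|h_n\|_{p'}\asymp1$. Since $a_n\to0$, we have $h_n\to0$ a.e. on $\T$ along any subsequence for which $z_n$ converges. Now \eqref{eq:BL} gives $\gamma=1/p'$. Hence $q=p$ and $a_n\asymp\|k_{z_n}\|_{p'}^{-p}$.

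Finally, choose $f_n\in K^p_\theta$ with $\ell_k(f_n)=\delta_{kn}$ and $\sup_n\|f_n\|_p<\infty$. Let $B_n$ be the Blaschke product with zeros $\{z_k:k\ne n\}$. The numbers $|B_n(z_n)|^{-1}=|\ell_n(f_n/B_n)|$ are bounded, so $\{z_n\}$ is interpolating by Carleson's theorem.\qed

\smallskip We note for later use that the conclusions of Case 2 hold whenever the embedding is onto. Indeed, take a small closed disk $\Delta\subset\D$ such that both $\Delta$ and $\D\setminus\Delta$ have positive measure. The indicators of these two sets then agree $\mu$-a.e. with nonzero functions from $K^p_\theta$, whose product vanishes $\mu$-a.e. Hence $\mu$ is carried by a Blaschke sequence, and the last two paragraphs of the proof apply.

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:interp}}

Given distinct points $z_1,\dots,z_N$, we write $\theta_j=\theta(z_j)$ and consider the Gram matrix of the kernels,
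$$\Gamma=\bigg[\frac{1-\theta_i\ov\theta_j}{1-z_i\ov z_j}\bigg]_{i,j=1}^N.$$
The standard basis rows of $\C^N$ are denoted by $e_j$.

\medskip\noindent{\it Proof of Theorem \ref{thm:upper}.} We may assume that $\mu\ne0$. Let $s\in\cS$ with $A_s\ne0$, and put $G=A_s/(1-\theta s)$. The column $\Phi=(A_s,s)^T$ is contractive and $(1,G\theta)\Phi=G$. By Lemma \ref{lem:pick}, the kernel
$$\frac1{1-z\ov\lambda}-G(z)k_\lambda(z)\ov{G(\lambda)}$$
is positive semidefinite. This means that multiplication by $G$ is a contraction from $K^2_\theta$ into $H^2$. Hence
$$\int|f|^2d\mu=\int|Gf|^2|G|^{-2}d\mu\le\big\||G|^{-2}\mu\big\|_C\,\|f\|_2^2,\qquad f\in K^2_\theta.$$
In view of \eqref{eq:Ds}, the left-hand side in the theorem does not exceed the right-hand side.

It remains to show that if $\|j_2(\mu)\|\le1$, then some $s\in\cS$ satisfies
\begin{equation}\label{eq:goal}
\int\frac{|1-\theta s|^2}{|A_s|^2}\,|F|^2\,d\mu\le\|F\|_2^2,\qquad F\in H^2.
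\end{equation}
First let $\mu=\sum_{j=1}^Na_j\delta_{z_j}$ with $a_j>0$. The hypothesis says that $\diag(1/a_j)-\Gamma\ge0$. This is the matrix of Lemma \ref{lem:pick} for the data
$$x_j=(\theta_j,\,t_je_j),\qquad y_j=1,\qquad t_j=\sqrt{(1-|z_j|^2)/a_j}.$$
So there are $s,\phi_1,\dots,\phi_N\in H^\infty$ with
$$|s|^2+\sum_j|\phi_j|^2\le1,\qquad1-\theta_js(z_j)=t_j\phi_j(z_j).$$
In particular, $\phi_j\ne0$, and so $A_s\ne0$. By Lemma \ref{lem:mate}, the functions $\eta_j=\phi_j/A_s$ are in $H^\infty$, and $\sum_j|\eta_j|^2\le1$ on $\T$. The left-hand side of \eqref{eq:goal} equals
$$\sum_j(1-|z_j|^2)\,|\eta_j(z_j)F(z_j)|^2\le\sum_j\|\eta_jF\|_2^2\le\|F\|_2^2.$$

Now let $\mu$ be arbitrary. The unit ball of $H^2$ is equicontinuous on compact subsets of $\D$. Restrict $\mu$ to a large compact set, discretize it finely, and multiply it by a constant close to $1$. In this way we obtain finitely supported measures $\mu_n$ with $\|j_2(\mu_n)\|\le1$ that converge vaguely to $\mu$. Let $s_n$ be the corresponding functions. Along a subsequence, $s_n\to s$ and $A_{s_n}\to A$ locally uniformly, with $|s|^2+|A|^2\le1$. For every $\eps>0$, passage to the limit gives
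$$\int\frac{|1-\theta s|^2}{|A|^2+\eps}\,|F|^2\,d\mu\le\|F\|_2^2.$$
Since $|A|\le|A_s|$ by Lemma \ref{lem:mate}, we get \eqref{eq:goal} on letting $\eps\to0$.\qed

\medskip\noindent{\it Proof of Theorem \ref{thm:interp}.} By the standard criterion for Riesz--Fischer sequences \cite[Chapter 4]{Y}, condition (i) holds if and only if there is $c>0$ such that
\begin{equation}\label{eq:RF}
\Gamma\ge c\,\diag(\Gamma_{jj})\quad\text{for every }N.
\end{equation}

Assume \eqref{eq:RF}. The difference of its two sides is the matrix of Lemma \ref{lem:pick} for the data
$$x_j=1,\qquad y_j=(\theta_j,\,t_je_j),\qquad t_j=\sqrt{c(1-|\theta_j|^2)}.$$
Apply the lemma and let $N\to\infty$, using normal families. We obtain $b,\phi_1,\phi_2,\ldots\in H^\infty$ with
$$|b|^2+\sum_n|\phi_n|^2\le1,\qquad b(z_j)=\theta_j,\qquad\phi_n(z_j)=t_n\delta_{nj}.$$
In particular, $\{z_n\}$ is a Blaschke sequence, and $\phi_n$ is divisible by the Blaschke product $B_n$ with zeros $\{z_j:j\ne n\}$. Lemma \ref{lem:mate}, applied to $\phi_n/B_n$, gives $t_n\le|A_b(z_n)B_n(z_n)|$. By \eqref{eq:Db}, this says that
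$$c\le e^{-D_b(z_n)}\,|B_n(z_n)|^2.$$
Neither factor on the right exceeds $1$, so each is at least $c$. This proves (ii).

Conversely, assume (ii). By P. Beurling's theorem \cite[Chapter VII]{G}, there are $\eta_n\in H^\infty$ and $M<\infty$ with $\eta_n(z_j)=\delta_{nj}$ and $\sum_n|\eta_n|\le M$ on $\D$. The row
$$\Phi=(b,\,A_b\eta_1/M,\,\dots,\,A_b\eta_N/M)$$
is contractive. Lemma \ref{lem:pick}, with $x_j=1$ and $y_j=\Phi(z_j)$, combines with \eqref{eq:Db} to give
$$\Gamma\ge M^{-2}\diag\Big(\frac{|A_b(z_j)|^2}{1-|z_j|^2}\Big)=M^{-2}\diag\big(e^{-D_b(z_j)}\Gamma_{jj}\big).$$
Hence \eqref{eq:RF} holds.\qed

\smallskip Both proofs use only the form of the kernel $k_z$. Theorems \ref{thm:upper} and \ref{thm:interp} are therefore true for the de Branges--Rovnyak space of every nonconstant $\theta\in\cS$.

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:main} and Corollary \ref{cor:kernels}}

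\noindent{\it Proof of Theorem \ref{thm:lower}.} Assume (ii), and let $f\in K^\infty_\theta$. By Lemmas \ref{lem:FR} and \ref{lem:order}, together with \eqref{eq:sweep},
\begin{align*}
\|f\|_2^2+\|Gf\|_2^2\le2\re\int f\wt f\,\eta G\,d\mu&\le\int|f|^2d\mu+\int|G\wt f|^2|\eta|^2d\mu\\
&\le\int|f|^2d\mu+\|G\wt f\|_2^2.
\end{align*}
Since $|\wt f|=|f|$ on $\T$, this gives (i). We prove the converse in three steps.

Let $\mathcal K$ be the set of pairs $(g,W)\in L^2(\mu)\times L^1$ with $W\ge0$ and
\begin{equation}\label{eq:K}
\int|gF|^2d\mu\le\int|F|^2W\,dm,\qquad F\in H^\infty.
\end{equation}
This set is convex. Let $\cP_0$ be the convex cone of those $w\in\cP$ that are bounded away from zero, and put
$$\Lambda_w(g,W):=2\re\int F_w\,g\,d\mu-\int w(1+W)\,dm.$$
This expression is linear in $w$ and affine in $(g,W)$.

\smallskip{\it Step 1: for each $w\in\cP_0$ there is a pair in $\mathcal K$ with $\Lambda_w\ge0$.} Write $F_w=IO^2$ and $f=IO$, as in Lemma \ref{lem:FR}, and note that $1/O\in H^\infty$. Set
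$$g=\ov I,\qquad W(\zeta)=\frac1{w(\zeta)}\int|f(z)|^2P_z(\zeta)\,d\mu(z).$$
For $F\in H^\infty$ we have $|F(z)/O(z)|^2\le\int|F|^2w^{-1}P_z\,dm$. Multiplying by $|f(z)|^2$ and integrating against $\mu$, we get \eqref{eq:K}. Moreover, $F_wg=|f|^2$ on $\D$ and $\int wW\,dm=\int|f|^2d\mu$. Consequently, by (i),
$$\Lambda_w(g,W)=\int|f|^2d\mu-\|f\|_2^2\ge0.$$

\smallskip{\it Step 2: given $w_1,\dots,w_n\in\cP_0$ and $\eps>0$, there is a pair in $\mathcal K$ with $\Lambda_{w_i}>-\eps$ for all $i$.} Otherwise, the image of $\mathcal K$ under $(\Lambda_{w_1},\dots,\Lambda_{w_n})$ is a convex subset of $\mathbb R^n$ disjoint from $(-\eps,\infty)^n$. Separating the two sets, we find $t_i\ge0$ with sum $1$ such that $\sum_it_i\Lambda_{w_i}\le-\eps$ on $\mathcal K$. This contradicts Step 1 for $w=\sum_it_iw_i$. By adding a small constant to $W$, we may also arrange that $W$ be bounded away from zero.

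\smallskip{\it Step 3: passage to the limit.} Step 2 provides a net $(g_\alpha,W_\alpha)$ in $\mathcal K$ such that each $W_\alpha$ is bounded away from zero, $\Lambda_{w_0}(g_\alpha,W_\alpha)\ge-1$, and
\begin{equation}\label{eq:liminf}
\liminf_\alpha\Lambda_w(g_\alpha,W_\alpha)\ge0,\qquad w\in\cP_0.
\end{equation}
Taking $F=1$ in \eqref{eq:K}, we see that $\|g_\alpha\|^2_{L^2(\mu)}\le\|W_\alpha\|_1$. Hence
$$(1-|\theta(0)|)^2\|W_\alpha\|_1\le\int w_0W_\alpha\,dm\le1+2\|F_{w_0}\|_{L^2(\mu)}\|W_\alpha\|_1^{1/2},$$
and the norms $\|W_\alpha\|_1$ are bounded. Let $G_\alpha$ be the outer function with $|G_\alpha|^2=W_\alpha$ on $\T$, and let $\eta_\alpha=g_\alpha/G_\alpha$. Since $G_\alpha H^\infty$ is dense in $H^2$, it follows from \eqref{eq:K} that $\||\eta_\alpha|^2\mu\|_C\le1$.

Along a subnet, $G_\alpha\to G$ weakly in $H^2$, while $g_\alpha\to g$ and $\eta_\alpha\to\eta$ weakly in $L^2(\mu)$. The convergence of $G_\alpha$ is also locally uniform, so $g=\eta G$. By weak lower semicontinuity of the norms, we have $\||\eta|^2\mu\|_C\le1$, and \eqref{eq:liminf} yields
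$$2\re\int F_w\,\eta G\,d\mu\ge\int w(1+|G|^2)\,dm,\qquad w\in\cP_0.$$
This extends to all $w\in\cP$, because $w+\eps w_0\in\cP_0$. Now (ii) follows from \eqref{eq:sweep} and Lemma \ref{lem:order}.\qed

\medskip\noindent{\it Proof of Theorem \ref{thm:main}.} By Theorem \ref{thm:upper}, the condition on $s$ is equivalent to the boundedness of $j_2(\mu)$. Assume that it holds. By Theorem \ref{thm:dich}, the range is closed exactly when $\mu$ is a sampling measure or the embedding is onto. We have $\|k_z\|_2^2\asymp(1-|\theta(z)|)/(1-|z|)$, so Theorem \ref{thm:interp} and the note at the end of Section 3 show that the embedding is onto if and only if (b) holds. It remains to prove that sampling is equivalent to (a).

Assume (a). For $f\in K^\infty_\theta$, Lemmas \ref{lem:FR} and \ref{lem:order} and \eqref{eq:sweep} give
$$\|f\|_2^2\le\re\int f\wt fg\,d\mu\le\|g\|_{L^\infty(\mu)}\,\|j_2(\mu)\|\,\|f\|_{L^2(\mu)}\|f\|_2.$$
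Since $K^\infty_\theta$ is dense in $K^2_\theta$, the measure is sampling.

Conversely, suppose that $\int|f|^2d\mu\ge c\|f\|_2^2$ on $K^2_\theta$, with $c>0$. Given $w\in\cP\setminus\{0\}$, the function $f=IO$ of Lemma \ref{lem:FR} satisfies $|f|^2\le|F_w|$ on $\D$. Hence $\int|F_w|\,d\mu\ge c\int w\,dm$. In other words, the convex set $\{F_w:\,w\in\cP,\ \int w\,dm=1\}$ misses the open ball of radius $c$ about the origin in $L^1(\mu)$. By the Hahn--Banach theorem, there is $g\in L^\infty(\mu)$ with
$$\re\int F_w\,g\,d\mu\ge\int w\,dm,\qquad w\in\cP.$$
By \eqref{eq:sweep} and Lemma \ref{lem:order}, this is (a).\qed

\medskip\noindent{\it Proof of Corollary \ref{cor:kernels}.} For $\mu=\mu_\cZ$, the measure in Theorem \ref{thm:upper} is $\sum_ne^{D_{\ov s}(z_n)}(1-|z_n|^2)\delta_{z_n}$. Since $D_{\ov s}\ge0$, it is a Carleson measure if and only if $\sum_n(1-|z_n|)\delta_{z_n}$ is one and the numbers $D_{\ov s}(z_n)$ are bounded. This proves (1). Statement (2) follows from Theorem \ref{thm:main}, and (3) from (1) and Theorem \ref{thm:interp}.

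For (4), let $\{\kappa_n\}$ be a Riesz sequence. If it is incomplete, then some kernel $k_\lambda$ lies outside its closed span, and the normalized kernels at $\cZ\cup\{\lambda\}$ still form a Riesz sequence. Theorem \ref{thm:interp} gives $b\in\cS$ that agrees with $\theta$ on $\cZ\cup\{\lambda\}$ and has $D_b(\lambda)<\infty$. In particular, $b\ne\theta$.

Conversely, let $b\in\cS\setminus\{\theta\}$ agree with $\theta$ on $\cZ\cup\{\lambda\}$, where $\lambda\notin\cZ$. Divide $(b-\theta)/2$ by a power of the Blaschke factor at $\lambda$ to get a function $\phi$ with $\phi(\lambda)\ne0$ and $\phi|_\cZ=0$. The row $\big((b+\theta)/2,\,\phi\big)$ is contractive, so Lemma \ref{lem:pick} yields
$$\Big\|k_\lambda+\sum_{n\le N}c_nk_{z_n}\Big\|_2^2\ge\frac{|\phi(\lambda)|^2}{1-|\lambda|^2}$$
for all $N$ and all $c_n$. Thus the system is incomplete.\qed

\section{Proof of Proposition \ref{prop:open}}

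Let $\mu$ be a Carleson measure. If its support is finite, then $\mathcal C_\theta(\mu)=(1,\infty)$. Otherwise, by Theorem \ref{thm:dich}, $p\in\mathcal C_\theta(\mu)$ exactly when $j_p(\mu)$ is bounded below or onto. The spaces $K^p_\theta$, $1<p<\infty$, are the ranges of a single projection bounded on every $L^p$, so they form a complex interpolation scale. By Shneiberg's theorem \cite{Sh}, the parameters at which an operator between two such scales is bounded below form an open set. By duality, the same is true of surjectivity. Hence $\mathcal C_\theta(\mu)$ is open.

For the converse, we start with the functions
$$\sigma_\tau(x)=\sum_{k\in\mathbb Z}\frac{x^k}{1+2^{-\tau-k}},\qquad\tfrac12<|x|<1,\quad0\le\tau\le1.$$
Write $(x)_\infty=\prod_{k\ge0}(1-2^{-k}x)$ and $a=-2^{-\tau}$. A special case of Ramanujan's ${}_1\psi_1$ summation \cite[Section 5.2]{GR} reads
$$\sigma_\tau(x)=\frac{(\frac12)_\infty^2\,(ax)_\infty\,(\frac1{2ax})_\infty}{(a)_\infty\,(\frac1{2a})_\infty\,(x)_\infty\,(\frac1{2x})_\infty}.$$
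Thus, for $1<p<\infty$, the function $\sigma_\tau$ has a zero on the circle $|x|=2^{-1/p}$ if and only if $\tau=1/p'$. Its winding number along that circle is constant for $\tau<1/p'$, and constant for $\tau>1/p'$. Since $\sigma_1(x)=\sigma_0(x)/x$, these two constants are consecutive integers. So they are both nonnegative or both nonpositive.

Let $T_{p,\tau}$ be the Toeplitz operator on $\ell^p$ with entries
$$\frac{2^{-(\tau+n-l)/p}}{1+2^{-(\tau+n-l)}},\qquad n,l\ge0.$$
Its symbol $2^{-\tau/p}\sigma_\tau(2^{-1/p}\zeta)$ lies in the Wiener algebra and depends continuously on $\tau$. We recall the Gohberg--Krein theory of such operators \cite[Chapter 2]{BS}. If the symbol has no zeros on $\T$, the operator is left invertible when the winding number is nonnegative, and right invertible when it is nonpositive. If the symbol has a zero, then neither the operator nor its adjoint is bounded below. Hence, for fixed $p$, the operators $T_{p,\tau}$ with $\tau\ne1/p'$ are all invertible from the same side, uniformly on compact sets of such $\tau$.

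Given an open set $U\subset(1,\infty)$, put $E=\{1/p':\,p\in(1,\infty)\setminus U\}$. Choose a sequence $\{\tau_r\}_{r\ge1}$ in $E$ that has every point of $E$ as a subsequential limit; if $E$ is empty, let all $\tau_r$ be $0$. Consider the $\ell^p$-direct sum
$$T_p=\bigoplus_rT_{p,\tau_r}.$$
If $p\in U$, then $T_p$ is one-sided invertible. If $p\notin U$, then infinitely many of its blocks converge in norm to $T_{p,1/p'}$. Both $T_p$ and its adjoint then send some disjointly supported sequence of unit vectors to a null sequence. So $T_p$ is semi-Fredholm if and only if $p\in U$.

We now realize $T_p$ as an embedding. Let $\zeta_r=\exp(i2^{-r})$ and $z_r(t)=\zeta_r(1-t)/(1+t)$, and set
$$\lambda_{r,l}=z_r\big(2^{-r^2-l}\big),\qquad z_{r,n}=z_r\big(2^{-r^2-n-\tau_r}\big),\qquad r\ge1,\quad l,n\ge0.$$
On the $r$th radius these points approach $\T$ geometrically, starting at distance $O(2^{-r^2})$, while $|\zeta_r-\zeta_{r'}|\asymp2^{-\min(r,r')}$ for $r\ne r'$. It follows that each of the two families is separated and satisfies Carleson's box condition, so both are interpolating. Let $\theta$ be the Blaschke product with zeros $\lambda_{r,l}$, and let $\mu$ be the Carleson measure $\sum_{r,n}(1-|z_{r,n}|)\delta_{z_{r,n}}$.

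By the Shapiro--Shields interpolation theorem and duality, the functions $(1-|\lambda|)^{1/p'}(1-\ov\lambda z)^{-1}$, with $\lambda$ ranging over the zeros of $\theta$, form a basis of $K^p_\theta$ equivalent to the standard basis of $\ell^p$. So, up to isomorphisms, $j_p(\mu)$ is the operator on $\ell^p$ with entries
$$\frac{(1-|z|)^{1/p}(1-|\lambda|)^{1/p'}}{1-\ov\lambda z},\qquad z=z_{r,n}=z_r(t),\quad\lambda=\lambda_{r',l}=z_{r'}(t').$$
For $r\ne r'$, the entry is $O\big(2^{r+r'}t^{1/p}(t')^{1/p'}\big)$. These entries are absolutely summable and define a compact operator. For $r=r'$, the entry equals
$$(1+t)^{1/p'}\,\frac{(t/t')^{1/p}}{1+t/t'}\,(1+t')^{1/p},\qquad t/t'=2^{-(\tau_r+n-l)}.$$
Thus $j_p(\mu)$ coincides with $T_p$ up to invertible factors and a compact perturbation, and it is semi-Fredholm if and only if $p\in U$. By Theorem \ref{thm:dich}, $j_p(\mu)$ is semi-Fredholm if and only if its range is closed. Hence $\mathcal C_\theta(\mu)=U$.\qed

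\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, {\it Pick interpolation and Hilbert function spaces}, Amer. Math. Soc., 2002.

\bibitem{A} A. B. Aleksandrov, {\it Isometric embeddings of co-invariant subspaces of the shift operator}, Zap. Nauchn. Sem. POMI {\bf 232} (1996).

\bibitem{BGR} J. A. Ball, I. Gohberg and L. Rodman, {\it Interpolation of rational matrix functions}, Birkh\"auser, 1990.

\bibitem{Ba} A. D. Baranov, {\it Completeness and Riesz bases of reproducing kernels in model subspaces}, Int. Math. Res. Not. (2006).

\bibitem{BBK} A. Baranov, R. Bessonov and V. Kapustin, {\it Symbols of truncated Toeplitz operators}, J. Funct. Anal. {\bf 261} (2011).

\bibitem{BMS} Yu. Belov, T. Y. Mengestie and K. Seip, {\it Discrete Hilbert transforms on sparse sequences}, Proc. London Math. Soc. {\bf 103} (2011).

\bibitem{BFGHR} A. Blandign\`eres, E. Fricain, F. Gaunard, A. Hartmann and W. T. Ross, {\it Reverse Carleson embeddings for model spaces}, J. London Math. Soc. {\bf 88} (2013).

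\bibitem{BS} A. B\"ottcher and B. Silbermann, {\it Analysis of Toeplitz operators}, 2nd ed., Springer, 2006.

\bibitem{BL} H. Brezis and E. Lieb, {\it A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983).

\bibitem{Co} W. S. Cohn, {\it Carleson measures for functions orthogonal to invariant subspaces}, Pacific J. Math. {\bf 103} (1982).

\bibitem{CS} M. Cotlar and C. Sadosky, {\it On the Helson--Szeg\H o theorem and a related class of modified Toeplitz kernels}, Proc. Sympos. Pure Math. {\bf 35}, Part 1, Amer. Math. Soc., 1979.

\bibitem{D90} K. M. Dyakonov, {\it Moduli and arguments of analytic functions from subspaces in $H^p$ that are invariant for the backward shift operator}, Siberian Math. J. {\bf 31} (1990).

\bibitem{D} K. M. Dyakonov, {\it Carleson-type embeddings with closed range}, arXiv preprint, 2025.

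\bibitem{G} J. B. Garnett, {\it Bounded analytic functions}, revised 1st ed., Springer, 2007.

\bibitem{GR} G. Gasper and M. Rahman, {\it Basic hypergeometric series}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem{HMNO} A. Hartmann, X. Massaneda, A. Nicolau and J. Ortega-Cerd\`a, {\it Reverse Carleson measures in Hardy spaces}, Collect. Math. {\bf 65} (2014).

\bibitem{HNP} S. V. Hru\v s\v c\"ev, N. K. Nikolski and B. S. Pavlov, {\it Unconditional bases of exponentials and of reproducing kernels}, Lecture Notes in Math. {\bf 864}, Springer, 1981.

\bibitem{LSSUW} M. T. Lacey, E. T. Sawyer, C.-Y. Shen, I. Uriarte-Tuero and B. D. Wick, {\it Two weight inequalities for the Cauchy transform from $\mathbb R$ to $\C_+$}, arXiv:1310.4820.

\bibitem{LS} G. S. Litvinchuk and I. M. Spitkovskii, {\it Factorization of measurable matrix functions}, Birkh\"auser, 1987.

\bibitem{NV} F. Nazarov and A. Volberg, {\it The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$}, J. Anal. Math. {\bf 87} (2002).

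\bibitem{OS} J. Ortega-Cerd\`a and K. Seip, {\it Fourier frames}, Ann. of Math. {\bf 155} (2002).

\bibitem{S1} D. Sarason, {\it Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. {\bf 127} (1967).

\bibitem{S2} D. Sarason, {\it Nearly invariant subspaces of the backward shift}, Oper. Theory Adv. Appl. {\bf 35}, Birkh\"auser, 1988.

\bibitem{Sh} I. Ya. Shneiberg, {\it Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. {\bf 9} (1974).

\bibitem{V} A. L. Volberg, {\it Thin and thick families of rational fractions}, Lecture Notes in Math. {\bf 864}, Springer, 1981.

\bibitem{Y} R. M. Young, {\it An introduction to nonharmonic Fourier series}, Academic Press, 1980.

\end{thebibliography}

\end{document}
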